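# Spin waves determine the spectral gap of pinned XXZ ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Contucci, Nachtergaele and Spitzer proved that a transverse field at one site opens a gap in the spin-½ ferromagnetic XXZ chain. We determine this gap up to an explicit factor, for every spin and in every dimension. On any graph with a height function, the gap γ and the lowest spin-wave energy μ satisfy κ⁻²μ ≤ γ ≤ μ. The factor κ is bounded independently of the graph, the couplings and the pinning strengths, and it tends to 1 at the optimal rate in the large-spin and isotropic limits. On long chains we find the gap up to absolute constants in all parameters. We also prove the ordering of energy levels that those authors observed numerically, and settle their conjectured formula for the gap in a longitudinal field.

## 1. Introduction

Let $j\in\{\frac12,1,\frac32,\dots\}$ be the spin and $\Delta=\cosh\eta$, $\eta>0$, the anisotropy. Put
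$$t=e^{-2\eta},\qquad A=\sqrt{1-\Delta^{-2}}=\frac{1-t}{1+t}.$$
On $\{1,\dots,L\}$, $L\ge2$, let
$$H_0=\sum_{x=1}^{L-1}\Big[j^2-S^3_xS^3_{x+1}-\Delta^{-1}(S^1_xS^1_{x+1}+S^2_xS^2_{x+1})\Big].$$
The kink and droplet Hamiltonians with a pinning field $\vec B$ at the site $y$ are
$$H^{+-}=H_0-jA(S^3_1-S^3_L)+\vec B\cdot\vec S_y,\qquad H^{++}=H_0-jA(S^3_1+S^3_L-2j)+\vec B\cdot\vec S_y .$$

### Previous results

Contucci, Nachtergaele and Spitzer [CNS] found the ground states of these operators. For $j=\frac12$ and $(B_1,B_2)\neq0$ they proved a lower bound on the gap that is uniform in $L$. It involves the gap of a finite block whose size depends on $\vec B$ and $\Delta$, and it has no matching upper bound. I know of no later sharp estimate for this model. The closest results are the following.

* Without pinning, the spin-½ kink gap is known exactly [KN], and the gap is positive for all $j$ [KNS]. Caputo and Martinelli [CM] showed that it has order $j$ for fixed $\Delta$. They also found the order of the vanishing gap of the unpinned 111 interface.
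* Michoel and Nachtergaele [MN] proved that the rescaled low-lying spectrum of the chain converges to the spin-wave spectrum as $j\to\infty$. They need a nonlocal pinning term, and note that they cannot treat a field at one site.
* In the isotropic case, Salez [S, Corollary 2] proved that on any graph the gap of symmetric exclusion with reservoirs equals a one-particle eigenvalue.
* The recent Lee–Yang gap bounds [LY1, LY2] hold on any graph, but require a field at every site.

### The general model

Let $V$ be the vertex set of a finite connected graph. Let $h:V\to\mathbb Z$ be a height function, meaning that $|h(x)-h(x')|=1$ on every edge. For an edge $e=xx'$ with $h(x)=h(x')+1$, put
$$H_e=j^2-S^3_xS^3_{x'}-\Delta^{-1}(S^1_xS^1_{x'}+S^2_xS^2_{x'})-jA(S^3_x-S^3_{x'}).$$
Fix $r\in\mathbb R$ and define
$$\rho_x=\frac1{1+e^{2\eta(h(x)-r)}},\qquad \sigma_x=\sqrt{\rho_x(1-\rho_x)},\qquad \vec u_x=(2\sigma_x,0,1-2\rho_x).$$
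The unit vectors $\vec u_x$ describe an interface at height $r$ [ASW]. Given couplings $J_e>0$ and pinning strengths $\lambda_x\ge0$, not all zero, let
$$H=\sum_eJ_eH_e+\sum_x\lambda_x\,(j-\vec u_x\cdot\vec S_x).\tag{1}$$
Let $\gamma$ be the difference between its two lowest eigenvalues, counted with multiplicity. The lowest spin-wave energy is
$$\mu=\min_{0\ne g\in\mathbb R^V}\frac{\sum_{e=xx'}c_e(g_x-g_{x'})^2+\sum_x\lambda_x\sigma_x^2g_x^2}{\sum_x\sigma_x^2g_x^2},\qquad c_e=\frac j\Delta J_e\sigma_x\sigma_{x'}.\tag{2}$$
It is positive, and it is the lowest eigenvalue of a $|V|\times|V|$ matrix. Finally, put
$$\beta=\frac1{j+\frac12},\qquad \kappa=\prod_{m\in h(V)}\Big(1+\frac{\beta\sinh^2\eta}{\cosh^2(\eta(m-r))}\Big).$$

### New results

**Theorem 1.** *The operator (1) has a unique ground state, and*
$$\kappa^{-2}\mu\le\gamma\le\mu,\qquad\text{where}\qquad \log\kappa\le\min\Big\{2\eta,\ \frac{(1+2/\eta)\sinh^2\eta}{j+\frac12}\Big\}.$$

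Thus $\gamma/\mu=1-O(1/j)$ as $j\to\infty$ at fixed $\Delta$, and $\gamma/\mu=1-O(\eta)$ as $\Delta\downarrow1$. Both estimates are uniform in the graph, the couplings, the pinning strengths and $r$. Section 8 shows that both rates are optimal.

The chains of [CNS] with $(B_1,B_2)\ne0$ are special cases of (1). Take $J_e=1$ and the following data.

| | $h(x)$ | $\vec F$ | $p$ |
|---|---|---|---|
| $H^{+-}$ | $y-x$ | $\vec B$ | $\frac12(1-\lvert F_3\rvert/\lambda)$ |
| $H^{++}$ | $\lvert x-y\rvert$ | $\vec B-(0,0,2jA)$ | $\frac12(1-F_3/\lambda)$ |

Here $\lambda=|\vec F|$. Up to a constant, each Hamiltonian equals $\sum_eH_e+\vec F\cdot\vec S_y$. After a rotation about the third axis, there is a unique $r$ with $\vec u_y=-\vec F/\lambda$. This gives (1) with $\lambda_x=\lambda\delta_{xy}$. Define
$$\Gamma=p\,\min\{A\lambda,\ jA^2\}.$$

**Theorem 2.** *Consider $H^{+-}$ or $H^{++}$ with $(B_1,B_2)\neq0$.*

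*(a) For all $L$ and $y$,*
$$\max\Big\{\frac\mu\kappa,\ \frac\Gamma4,\ \frac{\min\{\mu,j\Gamma\}}9\Big\}\le\gamma\le\mu .$$

*(b) As $y\to\infty$ and $L-y\to\infty$, we have $\limsup\gamma\le128\min\{\Delta,j\}\,\Gamma$.*

So for a pin deep inside a long chain, $\gamma$ equals $\min\{\mu,j\Gamma\}$ up to absolute constants, for every spin, anisotropy and such field. For $j=\frac12$ it equals $\Gamma$ up to absolute constants.

**Theorem 3.** *Let $\vec B=(0,0,B)$, and let $E_n$ be the lowest energy of $H^{++}$ in the sector $\sum_x(j-S^3_x)=n$. The sequence $E_0,\dots,E_{2jL}$ is strictly increasing if $B<2jA$, constant if $B=2jA$, and strictly decreasing if $B>2jA$. If $B<2jA$ and $1<y<L$, the gap is at least*
$$\gamma_\infty=2j-\sqrt{4j^2\Delta^{-2}+\max\{B,0\}^2},$$
*and it converges to $\gamma_\infty$ as $y,L-y\to\infty$.*

For $j=\frac12$, [CNS] observed this ordering numerically and conjectured the gap $1-\sqrt{\Delta^{-2}+B^2}+\frac12(|B|-B)$. Theorem 3 proves that formula for $0\le B<A$ and corrects it for $B<0$. The critical field is $2jA$; the value $A/(2j)$ printed in [CNS] agrees with it only for $j=\frac12$.

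Our last result concerns a pinned diagonal interface in $\mathbb Z^d$, $d\ge2$. Let $\ell\ge3$ be odd. Let $Q\subset\mathbb Z^{d-1}$ be a finite connected union of cubes of $\ell^{d-1}$ sites centred at points of $\ell\mathbb Z^{d-1}$. With $h(x)=x_1+\dots+x_d$ and an integer $M\ge1$, take
$$V=\{x\in\mathbb Z^d:(x_1,\dots,x_{d-1})\in Q,\ |h(x)|\le M\},$$
with nearest-neighbour edges and $J_e=1$. Put $\lambda_x=\lambda>0$ at the sites of height $0$ above the centres, and $\lambda_x=0$ elsewhere.

**Corollary 4.** *With constants independent of $Q$, $M$ and $\ell$,*
$$\gamma\asymp\begin{cases}\ell^{-2},&d=2,\\ (\ell^2\log\ell)^{-1},&d=3,\\ \ell^{1-d},&d\ge4.\end{cases}$$

In particular, for $d\ge2$ a single pin gives no volume-independent gap, but an arbitrarily sparse periodic array of pins does.

**Method.** We use the standard representation by an exclusion process on a ladder [KNS, CM]. To each many-body test function we associate a one-body test function, namely a shortest-path distance built from its gradients. The two are compared by a path estimate whose constant does not depend on the length of the path. That estimate is in the spirit of the moving particle lemmas of Quastel [Q] and Chen [C].

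## 2. Reduction to a Poincaré inequality

Put $K=2j$, so that $\beta=2/(K+1)\le1$. Realise the spin at $x$ as the symmetric subspace of $K$ spins ½, labelled $(x,1),\dots,(x,K)$ and called the *column* of $x$. Write $\omega_{xa}=1$ for spin down and $\omega_{xa}=0$ for spin up.

The operator $H_e$ is the restriction of a sum of $K^2$ copies of its spin-½ version, one for each pair $(x,a),(x',a')$. The spin-½ version has quadratic form
$$\frac1{2\Delta}\big|e^{\eta/2}\psi(10)-e^{-\eta/2}\psi(01)\big|^2,\tag{3}$$
where the first entry belongs to the higher vertex. Similarly, $j-\vec u_x\cdot\vec S_x$ is the sum over the column of the projections onto $\sqrt{1-\rho_x}\,|1\rangle-\sqrt{\rho_x}\,|0\rangle$.

If $h(x)=h(x')+1$, then
$$\rho_x(1-\rho_{x'})=e^{-\eta}\sigma_x\sigma_{x'},\qquad(1-\rho_x)\rho_{x'}=e^{\eta}\sigma_x\sigma_{x'}.\tag{4}$$
Subtracting, we find that for any two vertices whose heights differ by one,
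$$\frac{(\rho_x-\rho_{x'})^2}{\sigma_{x'}^2}=\chi_x,\qquad \chi_x:=4\sigma_x^2\sinh^2\eta=\frac{\sinh^2\eta}{\cosh^2(\eta(h(x)-r))}.\tag{5}$$

Let $\pi$ be the product measure under which $\omega_{xa}$ is Bernoulli$(\rho_x)$. Norms and variances refer to $\pi$. Write $\mathbb E_U$ for averaging over the columns in $U\subset V$, and $\mathbb E_{x,<a}$ for averaging over $\omega_{x1},\dots,\omega_{x,a-1}$.

We identify each function of $\omega$ with its multi-affine extension. Averaging over $\omega_{xa}$ is then the same as substituting $\omega_{xa}=\rho_x$. For variables indexed by $i$ and $k$, define
$$D_kf=f|_{\omega_k=1}-f|_{\omega_k=0},\qquad D_{k,i}f=f|_{\omega_k=1,\omega_i=0}-f|_{\omega_k=0,\omega_i=1}.$$

Since $H$ is real, it suffices to consider $\psi=f\sqrt\pi$ with $f$ real and symmetric within each column. By this symmetry, the numbers
$$b_x=\|D_{xa}f\|,\qquad b_e=\|D_{xa,x'a'}f\|\quad(e=xx')$$
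do not depend on $a,a'$. Equations (3) and (4) give
$$\langle\psi,H\psi\rangle=K\mathcal E(f),\qquad \mathcal E(f)=\sum_ec_eb_e^2+\sum_x\lambda_x\sigma_x^2b_x^2 .$$
Hence $\sqrt\pi$ is a ground state with energy zero, and
$$\gamma=\min_{f\text{ nonconstant}}\frac{K\mathcal E(f)}{\operatorname{Var}f}.\tag{6}$$
For $f=\sum_{x,a}g_x\omega_{xa}$, this quotient is the one in (2). Therefore $\gamma\le\mu$.

## 3. The path estimate

Fix a simple path $x_1,\dots,x_n$, $n\geq 1$. Write $h_i,\rho_i,\sigma_i,\chi_i$ for the values at $x_i$. We regard a multi-affine polynomial $P(\omega_1,\dots,\omega_n)$ as a function of an additional dummy variable $\omega_0$, so that $D_{k,0}P=D_kP$.

**Lemma 5.** *There are numbers $s_{ki}$, for $1\le k\le n$ and $i\in\{1,\dots,n\}\setminus\{k-1,k\}$, such that every multi-affine $P$ satisfies*
$$(D_nP)(\rho_1,\dots,\rho_{n-1})=\sum_{k=1}^n(D_{k,k-1}P)\big|_{\omega_i=s_{ki}\ \forall i},\tag{7}$$
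*and*
$$w_k:=\prod_i\Big(1+\beta\frac{(s_{ki}-\rho_i)^2}{\sigma_i^2}\Big)\le\kappa^2 .$$
*If $h$ is monotone along the path, then $w_k=\prod_{i=k}^{n-1}(1+\beta\chi_i)\le\kappa$.*

*Proof.* For distinct indices $i,v,k$ and any real $s$,
$$(D_{k,i}P)|_{\omega_v=s}=(D_{k,v}P)|_{\omega_i=s}+(D_{v,i}P)|_{\omega_k=s}.\tag{8}$$
To check this, write $P=\sum_Sa_S\prod_{l\in S}\omega_l$ in these three variables. The left side is $a_k-a_i+s(a_{kv}-a_{iv})$. The terms on the right are $a_k-a_v+s(a_{ki}-a_{iv})$ and $a_v-a_i+s(a_{kv}-a_{ki})$.

Put $\delta_i=|h_i-h_n|$. By a *term on $[i,k]$* we mean $D_{k,i}P$ evaluated at a point with $\omega_v=\rho_v$ for all $i<v<k$. The left side of (7) is a term on $[0,n]$.

Given a term on $[i,k]$ with $k-i\ge2$, choose an interior index $v$ minimising $\delta_v$, and apply (8) with $s=\rho_v$. This splits it into a term on $[v,k]$ and a term on $[i,v]$. In each of them, one old endpoint $w$ has been replaced by $v$, and $\omega_w$ has received the value $\rho_v$. Repeating until all intervals have length one gives an identity of the form (7).

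Every interval that occurs has the following property: each nonzero endpoint $w$ satisfies $\delta_w\le\delta_l$ for all interior $l$. This holds initially because $\delta_n=0$, and the choice of $v$ preserves it.

We claim that whenever an endpoint $w\neq0$ is replaced by $v$,
$$\text{either }h_v=h_w,\qquad\text{or }\ |h_v-h_w|=1\text{ and }\delta_v=\delta_w+1.\tag{9}$$
The interior neighbour of $w$ has $\delta\le\delta_w+1$, so $\delta_w\le\delta_v\le\delta_w+1$. If $\delta_w=0$, then (9) follows at once. If $\delta_w>0$, then $h-h_n$ does not vanish between $w$ and $v$, so it has constant sign there. Hence $|h_v-h_w|=\delta_v-\delta_w$, and (9) follows again.

Now follow the nested intervals leading from $[0,n]$ to $[k-1,k]$. Only replaced nonzero endpoints can contribute to $w_k$. By (5) and (9), a replacement contributes either $1$ or $1+\beta\chi_v$, and in the second case $\delta$ strictly increases. The nontrivial factors coming from right endpoints therefore belong to distinct heights, so their product is at most $\kappa$. The same holds for left endpoints. Thus $w_k\le\kappa^2$.

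If $h$ is monotone, $[0,k]$ is always split at $k-1$. Then $s_{ki}=\rho_{i-1}$ for $i>k$ and $s_{ki}=\rho_i$ for $i<k-1$, which gives the last assertion. ∎

The next lemma bounds the cost of the substitutions in (7).

**Lemma 6.** *Let $\phi$ be symmetric in the column of $x$, let $s\in\mathbb R$, and put $\theta=(s-\rho_x)^2/\sigma_x^2$. Then*
$$\big\|\mathbb E_x(\phi|_{\omega_{x1}=s})\big\|^2\le\frac1K\sum_{a=1}^K\big\|\mathbb E_{x,<a}(\phi|_{\omega_{xa}=s})\big\|^2\le(1+\beta\theta)\|\phi\|^2 .$$

*Proof.* The first inequality holds term by term, by symmetry and Jensen's inequality.

For the second, put $m_a=\|\mathbb E_{x,<a+1}\phi\|$ and $\epsilon_a=\sigma_x\|\mathbb E_{x,<a}D_{xa}\phi\|$. Orthogonality gives $m_a^2=\|\phi\|^2-\sum_{a'\le a}\epsilon_{a'}^2$. By symmetry and Jensen's inequality, $\epsilon_a$ is nonincreasing in $a$. Chebyshev's sum inequality then gives
$$K\|\phi\|^2=\sum_am_a^2+\sum_a(K-a+1)\epsilon_a^2\ge\sum_am_a^2+\frac1\beta\sum_a\epsilon_a^2 .$$
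Also,
$$\mathbb E_{x,<a}(\phi|_{\omega_{xa}=s})=\mathbb E_{x,<a+1}\phi+(s-\rho_x)\,\mathbb E_{x,<a}D_{xa}\phi .$$
Its squared norm is at most $(m_a+\sqrt\theta\,\epsilon_a)^2\le(1+\beta\theta)(m_a^2+\epsilon_a^2/\beta)$. Summing over $a$ completes the proof. ∎

**Proposition 7.** *Let $f$ be symmetric in every column. Put $x=x_n$, $U=\{x_1,\dots,x_{n-1}\}$, $b_1=b_{x_1}$, and $b_k=b_{x_{k-1}x_k}$ for $k\ge2$. Then*
$$\|(1-\mathbb E_x)\mathbb E_Uf\|\le\sqrt K\,\sigma_x\sum_{k=1}^n\sqrt{w_k}\,b_k .$$

*Proof.* Let $G_a=\mathbb E_U\mathbb E_{x,<a}D_{xa}f$. By orthogonality of martingale differences, the square of the left side is $\sigma_x^2\sum_a\|G_a\|^2$.

Fix $a$. Set $\omega_i=\omega_{x_i1}$ for $i<n$, and $\omega_n=\omega_{xa}$. Average $f$ over the other variables in the columns of $U$, and over $\omega_{x1},\dots,\omega_{x,a-1}$. Apply (7) to the result, treating all remaining variables as parameters. This gives $G_a=\sum_kT_{ka}$.

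The function $T_{ka}$ is obtained from $D_{k,k-1}f$, which has norm $b_k$ and is symmetric in each column not touched by $D_{k,k-1}$. The following operations are applied to it.

* In the touched columns we only average, which does not increase the norm.
* In each untouched column $x_i$ with $i<n$, we substitute $s_{ki}$ in the first variable and average over the others.
* If $k<n$, we finally substitute $\omega_{xa}=s_{kn}$ and apply $\mathbb E_{x,<a}$. The function to which this last step is applied does not depend on $a$.

An operation on one column preserves symmetry in the others. Lemma 6, applied column by column, therefore gives $\sum_a\|T_{ka}\|^2\le Kw_kb_k^2$. The triangle inequality in $\bigoplus_aL^2(\pi)$ finishes the proof. ∎

## 4. Proof of Theorem 1

Fix $f$ and give each edge $e$ the length $b_e$. Add a root vertex, joined to each $x$ by an edge of length $b_x$. Let $g_x$ be the distance from the root to $x$. Then
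$$0\le g_x\le b_x,\qquad|g_x-g_{x'}|\le b_{xx'} .$$
By (2), these inequalities imply
$$\mu\sum_x\sigma_x^2g_x^2\le\mathcal E(f).\tag{10}$$

Choose a shortest-path tree, and list $V$ so that parents precede their children. Let $V_x$ be the set of vertices listed before $x$, and let $U_x\subset V_x$ be the set of ancestors of $x$ in $V$. The martingale decomposition and Jensen's inequality give
$$\operatorname{Var}f=\sum_x\|(1-\mathbb E_x)\mathbb E_{V_x}f\|^2\le\sum_x\|(1-\mathbb E_x)\mathbb E_{U_x}f\|^2.\tag{11}$$
Apply Proposition 7 to the tree path ending at $x$, for which $\sum_kb_k=g_x$. Together with (10), this gives
$$\operatorname{Var}f\le K\kappa^2\sum_x\sigma_x^2g_x^2\le\frac{\kappa^2}\mu\,K\mathcal E(f).$$
By (6), $\gamma\ge\kappa^{-2}\mu>0$. In particular, the ground state is unique.

It remains to bound $\kappa$. We have $\beta\le1$ and
$$1+\frac{\sinh^2\eta}{\cosh^2s}=\frac{\cosh(s+\eta)\cosh(s-\eta)}{\cosh^2s}.$$
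The product of these factors over $s\in\eta(\mathbb Z-r)$ telescopes to $e^{2\eta}$. This gives the first bound. The second follows from $\log(1+u)\le u$ and the integral comparison $\sum_{m\in\mathbb Z}\cosh^{-2}(\eta(m-r))\le1+2/\eta$. ∎

## 5. Proof of Theorem 2

The chain consists of two arms starting at $y$, and $h$ is monotone on each. Label the sites of an arm $0,1,2,\dots$, with $0$ standing for $y$. Let $z_k=\rho_k/(1-\rho_k)$ if $h$ increases along the arm, and $z_k=(1-\rho_k)/\rho_k$ otherwise. In both cases $z_k=z_0t^k$, and we use this formula for all $k\in\mathbb Z$.

Put $\nu_k=z_k/(1+z_k)$, and write $c_k$ for the weight $c_e$ of the edge from $k-1$ to $k$. Then
$$\sigma_k^2=\frac{z_k}{(1+z_k)^2},\qquad c_k=\frac{2j}{1+t}\,\nu_k(1-\nu_{k-1}),\qquad\frac1{1+z_0}\ge p.\tag{12}$$
The last relation is an equality for at least one of the two arms.

### Lower bounds

On an arm, put $b_0=b_y$, and let $b_k$ belong to the edge from $k-1$ to $k$. Use (11) with the chain itself as a tree rooted at $y$. Proposition 7 for monotone paths gives
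$$\frac{\operatorname{Var}f}K\le\sum_{\text{sites }k}\sigma_k^2\Big(\sum_{i=0}^kb_i\prod_{l=i}^{k-1}\sqrt{1+\beta\chi_l}\Big)^2.\tag{13}$$
The outer sum covers both arms and counts $y$ once. The function $g_k=\sum_{i\le k}b_i$ satisfies (10), and each product in (13) is at most $\sqrt\kappa$. Hence $\gamma\ge\mu/\kappa$.

For the other two bounds, define on each arm
$$W_k=\prod_{l=0}^{k-1}(1+\chi_l),\qquad m_k=\sigma_k^2W_k,\qquad \tilde g_k=\sum_{i=0}^k\frac{b_i}{\sqrt{W_i}} .$$
We claim that
$$\sum_{\text{sites }k}m_k\tilde g_k^2\le\frac4\Gamma\,\mathcal E(f).\tag{14}$$

Put $C=(1+z_{-1})/(1+z_0)$. Since $1+\chi_l=(1+z_{l-1})(1+z_{l+1})/(1+z_l)^2$, the product $W_k$ telescopes. We obtain
$$W_k=C\,\frac{1+z_k}{1+z_{k-1}},\qquad m_k=\frac{Ct}{1-t}(\nu_{k-1}-\nu_k),\qquad c_kW_k=\frac{2jCt}{1+t}\,\sigma_{k-1}^2 .$$
In particular, on each arm
$$\sum_{k\ge0}m_k\le\frac{\nu_0}{1-t}\le\frac{\sigma_y^2}{Ap}.\tag{15}$$

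We use the discrete Hardy inequality [Mi]: for positive weights $m_k,a_k$ and $v_0=0$,
$$\sum_{k\ge1}m_kv_k^2\le4\Theta\sum_{k\ge1}a_k(v_k-v_{k-1})^2,\qquad\Theta=\sup_{k\geq1}\Big(\sum_{i\ge k}m_i\Big)\Big(\sum_{i=1}^k\frac1{a_i}\Big).$$
Since $\sigma_i^{-1}=z_i^{1/2}+z_i^{-1/2}$, the Minkowski and Cauchy–Schwarz inequalities give
$$\sum_{i=0}^n\sigma_i^{-2}\le\frac{(z_0^{1/2}+z_n^{-1/2})^2}{1-t}\le\frac{1+z_0}{(1-t)\,\nu_n}.$$
With $a_k=c_kW_k$, it follows that
$$\Theta\le\frac{(1+t)(1+z_0)}{2j(1-t)^2}\le\frac1{2jA^2p}.$$

Apply Hardy's inequality on each arm to $v=\tilde g-b_y$, for which $a_k(v_k-v_{k-1})^2=c_kb_k^2$. Use (15) for the constant part $b_y$. The result is
$$\Big(\sum m_k\tilde g_k^2\Big)^{1/2}\le\Big(\frac{2}{A\lambda p}\,\lambda\sigma_y^2b_y^2\Big)^{1/2}+\Big(\frac2{jA^2p}\sum_ec_eb_e^2\Big)^{1/2}.$$
The Cauchy–Schwarz inequality now gives (14).

Since $\beta\le1$, each product in (13) is at most $\sqrt{W_k/W_i}$. So (14) gives $\gamma\ge\Gamma/4$.

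Expanding in powers of $\beta$ also shows that $\prod_{l=i}^{k-1}(1+\beta\chi_l)\le1+\beta W_k/W_i$. Each product in (13) is therefore at most $1+\sqrt{\beta W_k/W_i}$. By (10), (14) and the triangle inequality,
$$\gamma^{-1/2}\le\mu^{-1/2}+2\sqrt{\beta/\Gamma}\le3\min\{\mu,j\Gamma\}^{-1/2}.$$
This proves (a).

### Upper bounds

Choose an arm with $1/(1+z_0)=p$. All limits below are taken as its length tends to infinity. Exchanging $0$ and $1$ in every variable if necessary, we may assume that the Bernoulli parameters on this arm are $\nu_k$.

*Linear test functions.* By (4), $\nu_i-\nu_{i+1}=2\Delta A\,\sigma_i\sigma_{i+1}$. Hence
$$\sum_{i=k}^\infty\sigma_i^2\ge\sum_{i=k}^\infty\sigma_i\sigma_{i+1}=\frac{\nu_k}{2\Delta A}.\tag{16}$$
Taking $g\equiv1$ in (2) gives $\limsup\mu\le2\Delta A\lambda p$.

Next take $g_k=1-t^k$ on the chosen arm and $g=0$ elsewhere. By (12), $c_{k+1}\le\frac{2j}{1+t}\nu_1p\,t^{-k}$. So the numerator in (2) is at most $2jA\nu_1p$.

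Let $n\ge1$ be minimal with $t^n\le\frac12$. Then $\nu_n\ge t^{n-1}\nu_1\ge\nu_1/2$, and $g_k\ge\frac12$ for $k\ge n$. By (16), the limit of the denominator is at least $\nu_1/(16\Delta A)$. Combining the two test functions,
$$\limsup\gamma\le\limsup\mu\le32\,\Delta\,\Gamma.\tag{17}$$

*Exponential test functions.* Let $X\subset V$ contain all sites $i\ge k$ of the arm. Put $f=t^{-N_X}$, where $N_X=\sum_{x\in X}\sum_a\omega_{xa}$. For a variable $\omega$ at site $i$ of the arm, let
$$R_i=\frac{(\mathbb E\,t^{-\omega})^2}{\mathbb E\,t^{-2\omega}}=\frac{(1+z_{i-1})^2}{(1+z_i)(1+z_{i-2})}.$$
By independence,
$$\frac{\sigma_k^2\|D_{ka}f\|^2}{\|f\|^2}=1-R_k=\frac{(1-t)^2z_{k-2}}{(1+z_k)(1+z_{k-2})},\qquad\frac{\operatorname{Var}f}{\|f\|^2}\ge1-\prod_{i\ge k}R_i\ \longrightarrow\ \frac{(1-t)z_{k-2}}{1+z_{k-2}} .$$
Therefore
$$\limsup\frac{\sigma_k^2\|D_{ka}f\|^2}{\operatorname{Var}f}\le\frac{1-t}{1+z_k}.\tag{18}$$

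For $X=V$ and $k=0$, only the pinning term contributes to $\mathcal E(f)$. This gives $\limsup\gamma\le K\lambda(1-t)p\le4jA\lambda p$.

For $X=\{1,2,\dots\}$ and $k=1$, only the first edge of the arm contributes, and its $b_e$ equals $\|D_{1a}f\|$. This gives
$$\limsup\gamma\le K\,\frac{c_1}{\sigma_1^2}\,\frac{1-t}{1+z_1}=4j^2Ap.$$

If $\Delta\ge2$, then $A\ge\sqrt3/2$, and the last two bounds give $\limsup\gamma\le5j\Gamma$. If $\Delta<2$, then (17) gives $\limsup\gamma\le64\Gamma\le128j\Gamma$. Together with (17), this proves (b). ∎

## 6. Proof of Theorem 3

Take $h(x)=|x-y|$, $\lambda=2jA-B$ (now of either sign) and $N_y=j-S^3_y$. Then
$$H^{++}-jB=\sum_eH_e+\lambda N_y .$$
Extend this operator to the full ladder space of Section 2 and conjugate by $\sqrt\pi$, for any $r$. By (3) it becomes $-\mathcal L+\lambda N_y$, where $\mathcal L$ generates an exclusion process. A particle jumps to each empty place in an adjacent column, at rate $(1+A)/2$ downhill and $(1-A)/2$ uphill.

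By the Perron–Frobenius theorem, the lowest eigenfunction with $n$ particles is positive and unique. It is therefore symmetric in each column, and its eigenvalue is $E_n-jB$.

We use the standard coupling by a second-class particle. For $0\le n<KL$, consider configurations with $n$ labels $2$, one label $1$, and all other labels $0$. Exchange unequal labels across a ladder edge at rate $(1+A)/2$ if the larger label moves downhill, and at rate $(1-A)/2$ otherwise. The generator $\hat{\mathcal L}$ of this process is irreducible, because the ladder is connected. The set of labels $2$ evolves according to $\mathcal L$, and so does the set of nonzero labels.

Let $Y$ count the labels $2$ in column $y$, and let $I$ indicate that the label $1$ is in that column. Lifting the positive eigenfunctions shows that $E_n-jB$ and $E_{n+1}-jB$ are the principal eigenvalues of
$$-\hat{\mathcal L}+\lambda Y\qquad\text{and}\qquad-\hat{\mathcal L}+\lambda Y+\lambda I,$$
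respectively. The Perron root of an irreducible nonnegative matrix is strictly monotone in each entry. Since $I\ge0$ and $I\not\equiv0$, the difference $E_{n+1}-E_n$ has the sign of $\lambda$. This proves the ordering.

Now let $B<2jA$. The sector $n=0$ is one-dimensional, so the gap is $E_1-E_0$. This is the lowest eigenvalue of the one-magnon matrix $T$, whose quadratic form is
$$2j(1-\Delta^{-1})\sum_xv_x^2+\frac j\Delta\sum_x(v_x-v_{x+1})^2+j(A+\Delta^{-1}-1)(v_1^2+v_L^2)-Bv_y^2 .$$

If $B\le0$, then $T\ge2j(1-\Delta^{-1})=\gamma_\infty$, because $A+\Delta^{-1}\ge1$. Slowly varying vectors supported away from $1$, $y$ and $L$ attain this value in the limit.

If $0<B<2jA$, define $\xi\in(0,\eta)$ by $B=(2j/\Delta)\sinh\xi$, and put $v_x=e^{-\xi|x-y|}$. Then $(Tv)_x=\gamma_\infty v_x$ for $1<x<L$. At the two endpoints,
$$(Tv)_x-\gamma_\infty v_x=\frac j\Delta(e^{-\xi}-e^{-\eta})\,v_x>0 .$$
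Pairing with the positive lowest eigenvector of $T$ shows that its eigenvalue is at least $\gamma_\infty$. The Rayleigh quotient of $v$ tends to $\gamma_\infty$, which proves convergence. ∎

## 7. Proof of Corollary 4

Constants in this section depend only on $d,j,\Delta,r,\lambda$. By Theorem 1 it suffices to estimate $\mu$. Use coordinates $(a,m)$, where $a\in Q$ and $m=h(x)$. Define
$$\mathcal D(v)=\sum_{a\sim a'}(v_a-v_{a'})^2+\sum_{a\text{ a centre}}v_a^2,\qquad\mu_Q=\min_{v\ne0}\frac{\mathcal D(v)}{\sum_{a\in Q}v_a^2}\le1 .$$

We first show that $\mu\asymp\mu_Q$. The weights $\sigma_m$ decay exponentially in $|m|$, so test functions $g(a,m)=v_a$ give $\mu\le C\mu_Q$.

Conversely, let $\mathcal N(g)$ be the numerator of (2). Each line $\{a\}\times[-M,M]$ is a kink chain. On each line, apply the inequality $\mu\ge\Gamma/4$ from Theorem 2(a), with a unit pin at $m=0$. Summing over lines gives
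$$\sum_x\sigma_x^2g_x^2\le C\Big(\mathcal N(g)+\sum_ag(a,0)^2\Big).$$
The sites $(a,0)$ and $(a+e_i,0)$ have the common neighbour $(a+e_i,1)$, so $\mathcal D(g(\cdot,0))\le C\mathcal N(g)$. Hence $\mu^{-1}\le C(1+\mu_Q^{-1})$, and $\mu\asymp\mu_Q$.

Put $\mathcal R=\ell$, $\log\ell$ or $1$ for $d=2$, $d=3$ or $d\ge4$, respectively. The effective resistance between any two points of a cube of side $\ell$ in $\mathbb Z^{d-1}$ is at most $C\mathcal R$ [LP, Chapter 2]. So each $v_a^2$ is at most $C\mathcal R$ times the part of $\mathcal D(v)$ inside its cube. Summing over $a$ gives $\mu_Q\ge c/(\ell^{d-1}\mathcal R)$.

For the matching upper bound, let $s_a$ be the sup-norm distance from $a$ to the nearest centre. In the three cases, take $v_a=s_a$, $\log(1+s_a)$ and $1$. Per cube, the energy is $O(\mathcal R)$ and the squared norm has order $\ell^{d-1}\mathcal R^2$. ∎

## 8. Optimality of the rates

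Let $\alpha(j,\Delta)$ be the infimum of $\gamma/\mu$ over kink chains with one pin.

**Proposition 8.** *We have $\alpha(\frac12,\Delta)\le(1-e^{-2\eta})/(2\eta)$. For each $\Delta>1$ there is $c>0$ such that $\alpha(j,\Delta)\le1-c/j$ for all large $j$.*

The first bound is $1-\eta+O(\eta^2)$ as $\eta\to0$, and it tends to $0$ as $\eta\to\infty$. So neither error rate in Theorem 1 can be improved in order, and $\kappa$ cannot be replaced by an absolute constant.

*Proof.* Take $y=L$, so that there is a single arm, and put $\Sigma=\sum_x\sigma_x^2$. At fixed $L$, $r$ and $j$, first-order perturbation theory in (2) gives $\mu/\lambda\to\sigma_y^2/\Sigma$ as $\lambda\to0$. For functions of $N_V$, the quotient in (6) is proportional to $\lambda$.

For $j=\frac12$, use $f=t^{-N_V}$ and (18). Letting $\lambda\to0$ and then $L\to\infty$ gives
$$\alpha\le\frac{1-t}{\nu_0}\sum_{m\in\mathbb Z}\frac1{4\cosh^2(\eta(m-r))}.$$
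The sum is $1$-periodic in $r$ with mean $1/(2\eta)$. Choose $r$ for which it is at most its mean, and add large integers to $r$ so that $\nu_0\to1$. This proves the first bound.

For the second, take $L=2$ and $r=0$, and put $\bar\rho=\Sigma^{-1}\sum_x\sigma_x^2\rho_x$. Note that $\bar\rho\ne\rho_y$. Use $f=(1+u)^{N_V}$ with $u=\tau/K$. Its quotient in (6) is
$$K\lambda\,\frac{1-R_y}{1-\prod_xR_x^K},\qquad R_x^{-1}=1+\frac{\sigma_x^2u^2}{(1+\rho_xu)^2}.$$
For fixed $\tau\ne0$ and $K\to\infty$, this equals
$$\frac{\lambda\sigma_y^2}\Sigma\Big(1+\frac{\Sigma\tau^2/2-2\tau(\rho_y-\bar\rho)}K+O(K^{-2})\Big).$$
Choosing $\tau=2(\rho_y-\bar\rho)/\Sigma$ gives $\alpha\le1-(\rho_y-\bar\rho)^2/(j\Sigma)+O(j^{-2})$. ∎
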